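\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\kk{{\Bbbk}}
\newcommand\g{\mathfrak{g}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fz{\mathfrak{z}}
\newcommand\fJ{\mathfrak{J}}
\newcommand\fK{\mathfrak{K}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fP{\mathfrak{P}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\sM{\mathsf{M}}
\newcommand\sm{\mathsf{m}}
\newcommand\sfp{\mathsf{p}}
\newcommand\rat{\mathrm{rat}}
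\newcommand\ev{\mathrm{ev}}
\newcommand\id{\mathrm{id}}
\newcommand\zz{{\bar 0}}
\newcommand\oo{{\bar 1}}
\newcommand\red{/\!\!/}
\newcommand\hot{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}

\title[Arbitrary equivariant map superalgebras]{Irreducible modules for arbitrary equivariant map superalgebras}
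\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B65, 17B10}
\keywords{Equivariant map superalgebra, twisted current superalgebra, quasireductive Lie superalgebra, Clifford module, finite dimensional module}

\begin{abstract}
Let a finite group $\Gamma$ act on an affine scheme or superscheme $X$ and on a finite dimensional Lie superalgebra $\g$, over an algebraically closed field of characteristic zero. We classify the irreducible finite dimensional modules for the Lie superalgebra of equivariant maps from $X$ to $\g$, with no further hypothesis. In particular, $\Gamma$ need not be abelian or act freely, $X$ need not be of finite type, and $\g$ need not be simple. The modules are parameterized by a character of the even part together with an equivariant finitely supported family of projective modules for subalgebras of $\g$, and we express their dimensions and formal characters in terms of these data. When $\g$ is quasireductive, for instance basic classical, the subalgebras can be replaced by direct sums of classical simple Lie superalgebras. We also determine which modules are evaluation modules up to a one-dimensional factor. In the presence of fixed points, not all of them are, even if the even part of $\g$ is semisimple.
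\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite dimensional representation theory of loop algebras, current algebras and their twisted versions is governed by evaluation at points. A general form of this principle is due to Neher, Savage and Senesi. Let a finite group $\Gamma$ act on $X=\Spec A$ and on a finite dimensional Lie algebra $\g$, and let $\fM=(\g\otimes A)^\Gamma$. Evaluation at a rational point $x$ maps $\fM$ onto the subalgebra $\g^x$ fixed by the isotropy group of $x$. By \cite[Thm.~5.5]{NSS12}, every irreducible finite dimensional $\fM$-module is a tensor product of a one-dimensional module and finitely many modules pulled back from the $\g^x$. Nothing is assumed about the group or its action.

When $\g$ is a Lie superalgebra, the known results are more restricted. Savage \cite[Thm.~8.10]{Sav14} classified the irreducible finite dimensional modules when $\g$ is basic classical, $A$ is finitely generated, and $\Gamma$ is abelian and acts freely on the rational points of $X$. Under the same assumptions on $A$ and $\Gamma$, the remaining simple targets were treated by Calixto, Moura and Savage \cite{CMS16} (queer type), Bagci \cite{Bag15} (Cartan type), and Calixto and Macedo \cite{CM19} (periplectic type). For trivial $\Gamma$ and classical $\g$, Calixto and Macedo \cite{CM21} later identified the modules that are not evaluation modules in terms of Kac-like modules, and computed their characters. The most serious of these assumptions is freeness. It is what allows one to pass to the untwisted algebra $\g\otimes A$, and it excludes the twisted current superalgebras and the super analogues of the Onsager algebra.

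In this paper we remove all of these assumptions. We allow any finite group, any action, any finite dimensional Lie superalgebra $\g$, and any supercommutative algebra $A$. Let $\cL$ be the space of characters $\chi$ of the Lie algebra $\fM_\zz$ for which the form $\chi([\cdot,\cdot])$ on $\fM_\oo$ has finite rank. To $\chi\in\cL$ and a point $x$ we attach the subalgebra
\[
  \g^x_\chi=\{u(x)\mid u\in\fM,\ \chi([u,\ker\ev_x])=0\}\subseteq\g^x
\]
and a $2$-cocycle $\omega^x_\chi$ on it. Our main result (Theorem~\ref{thm:main}) is a canonical bijection between the irreducible finite dimensional $\fM$-modules and the pairs $(\chi,\Psi)$. Here $\chi\in\cL$, and $\Psi$ is an equivariant finitely supported map assigning to each $x$ a traceless irreducible projective $\g^x_\chi$-module with cocycle $\omega^x_\chi$. The theorem includes a formula for the formal character of each module in terms of those of the $\Psi(x)$.

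For general $\g$ one cannot avoid the representation theory of finite dimensional Lie superalgebras, since $X$ may be a point, and we do not list the modules $\Psi(x)$ in that generality. For quasireductive $\g$, and so for every classical simple $\g$, we carry the classification down to simple Lie superalgebras (Theorem~\ref{thm:qr}). Finally, Theorem~\ref{thm:eval} determines which modules have the form found in \cite{NSS12}. For free actions and simple $\g$ with semisimple even part, all irreducible modules are evaluation modules. Example~\ref{eg:spin} shows that this fails for a single isolated fixed point, already when $\g=\mathfrak{osp}(1|2)$.

The papers cited above on superalgebras rely on highest weight theory for $\g\otimes A$. We use instead the little group method of Clifford and Mackey, applied to the kernel of an evaluation map. For Lie algebras this method, including the shift by half a trace, is described in \cite[Ch.~5]{Dix96}. For Lie superalgebras it appears in \cite[\S5.2]{Kac77}, \cite{Che95} and \cite{Sgv99}. The structure theory needed for quasireductive targets is due to Elduque \cite{Eld96} and Serganova \cite{Ser11}. We prove the versions of these results that we use.

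The sections are arranged as follows. Section~\ref{sec:prelim} collects background on superalgebras and projective modules, and Section~\ref{sec:EMSA} introduces equivariant map superalgebras and the local data $(\g^x_\chi,\omega^x_\chi)$. Section~\ref{sec:reduction} contains the reduction theorem for nilpotent ideals. The classification is proved in Section~\ref{sec:class} and specialized to quasireductive targets in Section~\ref{sec:qr}. Section~\ref{sec:eval} deals with evaluation modules and examples.

\medskip

\paragraph{\textbf{Notation}} The ground field $\kk$ is algebraically closed of characteristic zero, and we fix $\sqrt2\in\kk$. Subalgebras, ideals and modules are $\Z_2$-graded. As in the earlier classifications, we do not distinguish a module from its parity shift. The symbols $\dim$ and $\tr$ denote ordinary dimension and trace, and $\bigwedge M$ is the exterior algebra of the vector space underlying $M$.

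\section{Preliminaries}\label{sec:prelim}

This section recalls some standard facts and sets up the language of projective modules in the form we need.

\subsection{Associative superalgebras}

For an associative unital superalgebra $B$, let $\cR(B)$ be the set of classes of irreducible finite dimensional $B$-modules. For a finite dimensional odd space $E$ with a symmetric bilinear form $\omega$, let $\Cl(E)$ be the superalgebra generated by $E$ with relations $uv+vu=\omega(u,v)$.

\begin{lem}[{see \cite{Joz88} and \cite[\S3.1]{CW12}}]\label{lem:assoc}
Let $V\in\cR(B)$ and $V'\in\cR(B')$.
\begin{enumerate}
\item The operators on $V$ supercommuting with $B$ form either $\kk$, or $\kk\oplus\kk\varphi$ with $\varphi$ odd and invertible. We set $\epsilon(V)=0$ or $1$ accordingly. The image of $B$ in $\End V$ is a simple superalgebra. It is semisimple as an ungraded algebra, and its even central elements are scalars.
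\item The $(B\otimes B')$-module $V\otimes V'$ is irreducible unless $\epsilon(V)=\epsilon(V')=1$, in which case it is a sum of two irreducible modules of the same class. Write $V\hot V'$ for an irreducible summand. Then $\epsilon(V\hot V')\equiv\epsilon(V)+\epsilon(V')\pmod 2$, and $\hot$ is a bijection $\cR(B)\times\cR(B')\to\cR(B\otimes B')$.
\item The superalgebra $\Cl(E)$ has a unique irreducible module $S$. If $\omega$ is nondegenerate, then $\epsilon(S)\equiv\dim E\pmod2$, and there is a Lie algebra homomorphism $\sigma\colon\fso(E)\to\Cl(E)_\zz$ with $[\sigma(h),u]=hu$ for $u\in E$. If $h$ has eigenvalues $\pm\mu_1,\dots,\pm\mu_r$, together with $0$ when $\dim E$ is odd, then $\sigma(h)$ has the eigenvalues $\frac12(\pm\mu_1\pm\dots\pm\mu_r)$ on $S$, each taken $2^{\epsilon(S)}$ times.
\end{enumerate}
\end{lem}

\begin{defin}[$\ch_V$, $D_M$]
For an even operator $h$ on an irreducible module $V$, or on a finite dimensional space $M$, define the following elements of $\kk[[t]]$:
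\[
  \ch_V(h)=\sqrt2^{\,-\epsilon(V)}\tr_V e^{th},\qquad
  D_M(h)=\det{}_M\big(e^{th/2}+e^{-th/2}\big)^{1/2}.
\]
We take the square root with constant term $\sqrt2^{\,\dim M}$.
\end{defin}

With this normalization, $\ch$ is multiplicative for $\hot$, and $\ch_S(\sigma(h))=D_E(h)$ in Lemma~\ref{lem:assoc}(c). The series $D_M$ is even in $t$, is multiplicative in short exact sequences, and satisfies $D_{M^*}=D_M$.

\subsection{Lie superalgebras}

For a Lie superalgebra $L$, let $\cB(L)$ be the space of $L_\zz$-invariant symmetric bilinear forms on $L_\oo$. We extend such a form $\omega$ to $L$ by setting $\omega(L_\zz,L)=\omega(L,L_\zz)=0$. Checking each choice of parities, we find that
\begin{equation}\label{eq:cocycle}
  \omega([u,v],w)=\omega(u,[v,w])-(-1)^{|u||v|}\omega(v,[u,w]).
\end{equation}
Thus $\omega$ is a $2$-cocycle. If $N\subseteq L$ is stable under $L_\zz$, then $N^\perp=\{u\in L\mid\omega(u,N)=0\}$ contains $L_\zz$ and is stable under it, so $N^\perp$ is a subalgebra. We put $\rad\omega=L^\perp$. We keep the letter $\omega$ for the forms induced on subalgebras and quotients.

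\begin{defin}[$\omega$-module]
An \emph{$\omega$-module} for $L$ is a superspace $V$ with an even linear map $\rho\colon L\to\End V$ such that
\[
  [\rho(u),\rho(v)]=\rho([u,v])+\omega(u,v)\,\id_V,\qquad u,v\in L.
\]
We write $\cR(L,\omega)$ for the set of classes of irreducible finite dimensional $\omega$-modules, and $\cR(L)=\cR(L,0)$. For an ideal $N$, we let $\cR(L,\omega;N)$ consist of those classes on which every element of $N_\zz$ acts nilpotently.
\end{defin}

The $\omega$-modules are the modules for $U_\omega(L)=U(\hat L)/(c-1)$, where $\hat L=L\oplus\kk c$ is the central extension defined by $\omega$. The PBW Theorem holds for $U_\omega(L)$ in its usual form. Every $\omega$-module is an ordinary $L_\zz$-module, and the tensor product of an $\omega$-module and an $\omega'$-module is an $(\omega+\omega')$-module.

A \emph{character} of $L_\zz$ is a linear form $\lambda$ on $L_\zz$ vanishing on $[L_\zz,L_\zz]$. We extend it by zero on $L_\oo$ and define $\beta_\lambda\in\cB(L)$ by $\beta_\lambda(u,v)=\lambda([u,v])$. If $(V,\rho)$ is an $\omega$-module, then
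\[
  V[\lambda]:=(V,\rho+\lambda\,\id_V)\quad\text{is an $(\omega-\beta_\lambda)$-module}.
\]
For a nonzero finite dimensional $V$, the form $\tau_V=(\dim V)^{-1}\tr\rho$ is a character of $L_\zz$, and $\tau_{V[\lambda]}=\tau_V+\lambda$. We call $V$ \emph{traceless} if $\tau_V=0$.

\begin{lem}\label{lem:engel}
Let $V\in\cR(L,\omega)$.
\begin{enumerate}
\item Let $J$ be an ideal with $\omega(J,J)=0$ such that $J_\zz$ acts nilpotently on $V$. Then $V^J=\{v\mid Jv=0\}$ is nonzero and stable under $J^\perp$. In particular, $JV=0$ if $J\subseteq\rad\omega$.
\item If $h\in L_\zz$ and $(\ad h)^nL$ annihilates $V$ for some $n$, then $h-\tau_V(h)$ acts nilpotently on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $\rho(J)$ is a Lie superalgebra of operators. Its homogeneous elements are nilpotent, since $2\rho(j)^2=\rho([j,j])$ for odd $j$. So $V^J\ne0$ by Engel's theorem for Lie superalgebras \cite{Sch79}. For $j\in J$, $u\in J^\perp$ and $v\in V^J$, we have $juv=\pm ujv+[j,u]v+\omega(j,u)v=0$. In (b), the generalized eigenspaces of $\rho(h)$ are submodules, so there is only one of them.
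\end{proof}

\begin{defin}[Reduction]\label{def:red}
For $\omega\in\cB(L)$ and an ideal $N$ of $L$, set
\[
  L\red N=N^\perp/(N\cap N^\perp),\qquad Q(L,N)=L/N^\perp\oplus L/(N+N^\perp).
\]
Then $L\red N$ is a subalgebra of $L/N$ containing its even part, and $\omega$ descends from $N^\perp$ to $L\red N$. The space $Q(L,N)$ is a purely odd $L_\zz$-module.
\end{defin}

\section{Equivariant map superalgebras}\label{sec:EMSA}

From now on, $\g$ is a finite dimensional Lie superalgebra, $A$ is a supercommutative associative unital algebra, and $\Gamma$ is a finite group acting on both by automorphisms. We let $X=\Spec A$. The set $X_\rat$ of rational points consists of the homomorphisms $A\to\kk$. For $x\in X_\rat$, we write $\sm_x$ for its kernel and $\Gamma_x$ for its isotropy group.

\begin{defin}[Equivariant map superalgebra]
Equip $\g\otimes A$ with the bracket $[a\otimes f,b\otimes g]=(-1)^{|f||b|}[a,b]\otimes fg$. The \emph{equivariant map superalgebra} is $\fM=(\g\otimes A)^\Gamma$. It is a Lie superalgebra over $R=(A_\zz)^\Gamma$. For $x\in X_\rat$, let $\g^x=\g^{\Gamma_x}$, let $\ev_x\colon\fM\to\g^x$, $u\mapsto u(x)$, be evaluation at $x$, and put $\fK_x=\ker\ev_x$ and $\sfp_x=R\cap\sm_x$.
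\end{defin}

Since $\ev_{\gamma x}=\gamma\circ\ev_x$, the ideals $\fK_x$ and $\sfp_x$ depend only on the orbit of $x$. An ideal of $R$ is \emph{supported at $x$} if it has finite codimension and $\sfp_x$ is the only maximal ideal containing it.

\begin{lem}\label{lem:points}
Let $x\in X_\rat$.
\begin{enumerate}
\item The map $\ev_x\colon\fM\to\g^x$ is surjective.
\item The map $x\mapsto\sfp_x$ is a bijection from $X_\rat/\Gamma$ to the set of ideals of codimension one in $R$.
\item If $I$ is supported at $x$ and $Y\subseteq\fK_x$ is finite, then there is an $n$ such that
$(\ad y_1)\cdots(\ad y_n)\fM\subseteq I\fM$ for all $y_1,\dots,y_n\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $f\in A_\zz$ equal to $1$ at $x$ and to $0$ on the rest of the orbit. For $a\in\g^x$, the element $|\Gamma_x|^{-1}\sum_\gamma\gamma(a\otimes f)$ has value $a$ at $x$. This proves (a).

The ring $A_\zz$ is integral over $R$, and $\Gamma$ acts transitively on the primes above a given prime of $R$ (see \cite[Ch.~5, Ex.~12, 13]{AM69}). The primes above an ideal of codimension one have residue field $\kk$, and a homomorphism $A_\zz\to\kk$ extends uniquely to $A$. This proves (b).

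For (c), note that $\fK_x\subseteq\g\otimes\mathsf a$, where $\mathsf a=\bigcap_\gamma\sm_{\gamma x}$. The primes of $A_\zz$ containing $I$ are the $\sm_{\gamma x}\cap A_\zz$, and odd elements of $A$ square to zero. So every homogeneous element of $\mathsf a$ is nilpotent modulo $IA$. Now $Y\subseteq\g\otimes\mathsf b$ for an ideal $\mathsf b$ generated by finitely many such elements, and $\mathsf b^n\subseteq IA$ for some $n$. Finally, averaging over $\Gamma$ gives $\fM\cap(\g\otimes IA)=I\fM$.
\end{proof}

\begin{defin}[The space $\cL$]
Let $\cL$ be the space of characters $\chi$ of $\fM_\zz$ such that $\beta_\chi$ has finite rank.
\end{defin}

\begin{lem}\label{lem:support}
Let $V\in\cR(\fM)$ and $\chi=\tau_V$. Then $\chi\in\cL$, and $R$ has an ideal $I$ of finite codimension such that $I\fM$ lies in $\rad\beta_\chi$ and annihilates $V[-\chi]$.
\end{lem}

\begin{proof}
Let $K$ be the kernel of the representation $\rho$ on $V$. Since $\chi(K)=0$, we have $K\subseteq\rad\beta_\chi$, and so $\chi\in\cL$. Consider the ideal $I=\{f\in R\mid f[\fM,\fM]\subseteq K\}$. Let $u_1,\dots,u_s$ span $\fM$ modulo $K$, and suppose that $fu_i\in K$ for all $i$. Then
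\[
  f[\fM,\fM]=[f\fM,\fM]\subseteq K+\textstyle\sum_i[f\fM,u_i]=K+\sum_i[\fM,fu_i]=K.
\]
Hence $I$ has finite codimension. Since $[I\fM,\fM]\subseteq K$, the ideal $I\fM$ lies in $\rad\beta_\chi$, and $\rho(I\fM)$ supercommutes with $\rho(\fM)$. By Lemma~\ref{lem:assoc}(a), its even elements act by scalars, which must be given by $\chi$. Its odd elements act with square zero, hence by zero.
\end{proof}

Let $\chi\in\cL$. Since $\beta_\chi(fu,v)=\beta_\chi(u,fv)$ for $f\in R$, the quotient $\fM/\rad\beta_\chi$ is a finite dimensional $R$-module. So $I\fM\subseteq\rad\beta_\chi$ for some ideal $I$ of finite codimension. By Lemma~\ref{lem:points}(b) and the Chinese Remainder Theorem, $I=\prod_{x\in\sM}I_x$, where $\sM$ is a finite set of points in distinct orbits and $I_x$ is supported at $x$. By shrinking $I$, we can make $\sM$ meet any given finite set of orbits. We obtain a direct sum of ideals
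\begin{equation}\label{eq:CRT}
  \fM/I\fM=\textstyle\bigoplus_{x\in\sM}\fM/I_x\fM,
\end{equation}
which is orthogonal for $\beta_\chi$. Let $\beta_{\chi,x}\in\cB(\fM)$ be the pullback of the form on the summand indexed by $x$. Then $\beta_\chi=\sum_{x\in\sM}\beta_{\chi,x}$. The form $\beta_{\chi,x}$ is the part of $\beta_\chi$ carried by the $\sfp_x$-primary component of $\fM/\rad\beta_\chi$. So it is independent of $I$, depends only on the orbit of $x$, and vanishes for almost all orbits. It is also linear in $\chi$.

\begin{defin}[$\g^x_\chi$, $\omega^x_\chi$, $Q^x_\chi$]
Apply Definition~\ref{def:red} to $\fM$, the form $\beta_{\chi,x}$ and the ideal $\fK_x$. We write $\g^x_\chi\subseteq\g^x$ for $\fM\red\fK_x$, and $\omega^x_\chi\in\cB(\g^x_\chi)$ for the induced form. We also put
\[
  Q^x_\chi=Q(\fM,\fK_x)=\fM/\fK_x^\perp\oplus\g^x/\g^x_\chi.
\]
\end{defin}

\begin{rem}
Let $e\in R$ lift the idempotent of $R/I$ at $x$. Then $\beta_{\chi,x}(u,v)=\beta_\chi(eu,v)$ and $(1-e)\fM\subseteq\fK_x$. It follows that $\g^x_\chi$ consists of the values $u(x)$ of those $u\in\fM$ with $\chi([u,\fK_x])=0$, and that $\omega^x_\chi(u(x),v(x))=\chi([u,v])$ for such $u,v$. If $\beta_{\chi,x}=0$, then $\g^x_\chi=\g^x$, $\omega^x_\chi=0$ and $Q^x_\chi=0$.
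\end{rem}

\section{Reduction modulo a nilpotent ideal}\label{sec:reduction}

Throughout this section, $L$ is a finite dimensional Lie superalgebra, $\omega\in\cB(L)$, and $N$ is a nilpotent ideal of $L$. We describe $\cR(L,\omega;N)$ in terms of $L\red N$, starting with two special cases. Formal characters are regarded as functions on $L_\zz$.

\begin{lem}\label{lem:induction}
Let $J\subseteq N$ be an ideal of $L$ with $\omega(J,J)=0$. Put
\[
  L'=J^\perp/J,\qquad N'=(N\cap J^\perp)/J,\qquad F=L/J^\perp,\qquad \delta(h)=-\tfrac12\tr_Fh\quad(h\in L_\zz).
\]
Then $W\mapsto V=U_\omega(L)\otimes_{U_\omega(J^\perp)}W[\delta]$ is a bijection $\cR(L',\omega;N')\to\cR(L,\omega;N)$, and $\ch_V=\ch_W D_F^2$.
\end{lem}

\begin{proof}
Odd elements of $J^\perp$ act by zero on the purely odd space $F$, and $N_\zz$ acts nilpotently on it. So $\delta$ vanishes on $[J^\perp,J^\perp]$ and on $N_\zz$. Thus twisting by $\delta$ permutes $\cR(L',\omega;N')$.

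Let $M$ be an $\omega$-module for $J^\perp$ with $JM=0$, and let $\Ind M$ be the induced module. Let $M_p\subseteq\Ind M$ be spanned by the elements $y_1\cdots y_qm$ with $q\le p$, $y_i\in L_\oo$ and $m\in M$. By the PBW Theorem, $M_p/M_{p-1}\cong\bigwedge^pF\otimes M$ as $L_\zz$-modules. For homogeneous $j\in J$, $y\in L_\oo$ and $v\in M_{p-1}$, we have
\[
  jyv=(-1)^{|j|}yjv+[j,y]v+\omega(j,y)v,\qquad [j,y]\in J.
\]
By induction on $p$, it follows that $jM_p\subseteq M_{p-1}$, and that the induced map $\bigwedge^pF\otimes M\to\bigwedge^{p-1}F\otimes M$ is contraction with $\omega(j,\cdot)\in F^*$. These linear forms span $F^*$. So for $p>0$ and $v\in M_p\setminus M_{p-1}$, some $jv$ is a nonzero element of $M_{p-1}$. Consequently $(\Ind M)^J=M$, and every nonzero submodule of $\Ind M$ meets $M$.

If $M$ is irreducible, then $\Ind M$ is therefore irreducible and determines $M$. The two modules have the same endomorphisms, so $\epsilon(\Ind M)=\epsilon(M)$. Since $N_\zz$ acts nilpotently on $\bigwedge F$, it acts nilpotently on $\Ind M$ if and only if it does so on $M$. Conversely, let $V\in\cR(L,\omega;N)$. By Lemma~\ref{lem:engel}(a), $V^J$ contains an irreducible $J^\perp$-submodule $M$, and the nonzero map $\Ind M\to V$ is an isomorphism. The last assertion follows from $e^{t\delta(h)}\det_F(1+e^{th})=D_F(h)^2$.
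\end{proof}

\begin{lem}\label{lem:clifford}
Suppose that $N$ is abelian and $N\cap N^\perp=0$. Let $S$ be the irreducible $\Cl(N)$-module. Then $W\mapsto V=W\hot S$ is a bijection $\cR(N^\perp,\omega)\to\cR(L,\omega;N)$, and $\ch_V=\ch_WD_N$.
\end{lem}

\begin{proof}
We have $N_\zz\subseteq N\cap N^\perp=0$ and $L=N^\perp\oplus N$. Hence $[L_\oo,N]=0$, and so $[L_\oo,L_\oo]$ also acts trivially on $N$. The composition $L_\zz\to\fso(N)\to\Cl(N)$ therefore extends by zero on $L_\oo$ to a homomorphism $\sigma$ of Lie superalgebras. The assignments
\[
  u\mapsto u\otimes1+1\otimes\sigma(u)\quad(u\in N^\perp),\qquad n\mapsto1\otimes n\quad(n\in N)
\]
respect the defining relations. They give an isomorphism $U_\omega(L)\cong U_\omega(N^\perp)\otimes\Cl(N)$, whose inverse sends $u\otimes1$ to $u-\sigma(u)$. Now apply Lemma~\ref{lem:assoc}(b),(c).
\end{proof}

\begin{theo}\label{thm:reduction}
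There is a canonical bijection $\Phi\colon\cR(L\red N,\omega)\to\cR(L,\omega;N)$ with the following properties.
\begin{enumerate}
\item We have $\ch_{\Phi(W)}=\ch_WD_{Q(L,N)}$. In particular, $\tau_{\Phi(W)}=\tau_W$ on $L_\zz$.
\item If $\lambda$ is a character of $L_\zz$ vanishing on $N_\zz$, then the bijection for the form $\omega-\beta_\lambda$ sends $W[\lambda]$ to $\Phi(W)[\lambda]$.
\end{enumerate}
\end{theo}

\begin{proof}
We construct $\Phi$ by induction on $\dim N$, taking the identity if $N=0$. Let $Z(N)$ be the center of $N$, and put
\[
  J=\begin{cases}Z(N)\cap[N,N]&\text{if $N$ is not abelian},\\ N\cap N^\perp&\text{if $N$ is abelian}.\end{cases}
\]
In the first case, $J$ is a nonzero ideal of $L$, and \eqref{eq:cocycle} gives $\omega([N,N],Z(N))=0$. In the second case, \eqref{eq:cocycle} gives $\omega([L,J],N)=0$, so $J$ is again an ideal. In both cases $\omega(J,J)=0$.

If $J=0$, we take for $\Phi$ the bijection of Lemma~\ref{lem:clifford}. Here $L\red N=N^\perp$ and $Q(L,N)\cong N$, so (a) holds.

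Suppose $J\ne0$, and use the notation of Lemma~\ref{lem:induction}. Computing in the nondegenerate space $L/\rad\omega$, we find
\[
  (N\cap J^\perp)^\perp=N^\perp+J\subseteq J^\perp.
\]
So $(N')^\perp=(N^\perp+J)/J$, and $N'\cap(N')^\perp=((N\cap N^\perp)+J)/J$. The natural map $N^\perp\to L'\red N'$ is thus surjective with kernel $N\cap N^\perp$. It identifies $L\red N$ with $L'\red N'$, together with their forms. Since $\dim N'<\dim N$, we can define $\Phi$ as the bijection for $(L',N')$ followed by that of Lemma~\ref{lem:induction}.

For (a), it remains to show that $D_{Q(L,N)}=D_{Q(L',N')}D_F^2$. Put $H=(N\cap J^\perp)+N^\perp$, so that $Q(L',N')=J^\perp/(N^\perp+J)\oplus J^\perp/H$. The form $\omega$ puts the two $L_\zz$-modules
\[
  G=(N^\perp+J)/N^\perp\cong J/(J\cap N^\perp),\qquad G'=(N+N^\perp)/H\cong N/(N\cap J^\perp)
\]
in duality, so $D_G=D_{G'}$. Moreover,
\[
  D_{L/N^\perp}=D_F\,D_{J^\perp/(N^\perp+J)}\,D_G,\qquad
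  D_{L/(N+N^\perp)}\,D_{G'}=D_F\,D_{J^\perp/H}.
\]
Multiplying these equations gives the required identity. The statement about $\tau$ follows by comparing the coefficients of $1$ and $t$, since $D_{Q(L,N)}$ is even in $t$.

For (b), note that $\beta_\lambda(N,L)=0$. So replacing $\omega$ by $\omega-\beta_\lambda$ changes none of the subspaces above, nor $\delta$ and $\sigma$. The constructions of both lemmas commute with twisting by $\lambda$.
\end{proof}

\section{Classification of finite dimensional irreducible modules}\label{sec:class}

We now return to $\fM$. We first construct the modules attached to a single orbit, and then take their products.

\begin{prop}\label{prop:local}
For $\chi\in\cL$ and $x\in X_\rat$, there is a canonical bijection
\[
  \Phi^x_\chi\colon\cR(\g^x_\chi,\omega^x_\chi)\to\cR(\fM,\beta_{\chi,x};\fK_x)
\]
with properties \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:reduction}. If $\beta_{\chi,x}=0$, it is the pullback along $\ev_x$. If $I_x$ is supported at $x$ and $I_x\fM\subseteq\rad\beta_{\chi,x}$, then $I_x\fM$ annihilates every module in its image.
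\end{prop}

\begin{proof}
The subalgebra $\fP=\rad\beta_{\chi,x}$ contains $\fM_\zz$ and has finite codimension. By the PBW Theorem, the $\fM$-module induced from the trivial $\fP$-module is finite dimensional, and its annihilator in $\fM$ lies in $\fP$. Hence the largest ideal $\fJ$ of $\fM$ contained in $\fP\cap\fK_x$ has finite codimension.

An ideal $I_x$ as in the statement exists by \eqref{eq:CRT}, and any such ideal satisfies $I_x\fM\subseteq\fJ$. So $N=\fK_x/\fJ$ is a nilpotent ideal of $L=\fM/\fJ$, by Lemma~\ref{lem:points}(c) applied to a lift of a basis of $N$. By Lemma~\ref{lem:engel}(a), $\fJ$ annihilates every module in $\cR(\fM,\beta_{\chi,x};\fK_x)$. This set is therefore $\cR(L,\beta_{\chi,x};N)$. Since $L\red N=\g^x_\chi$ and $Q(L,N)=Q^x_\chi$, Theorem~\ref{thm:reduction} gives the bijection. Property (b) carries over because twisting by a character that vanishes on $\fK_x$ does not change $\fP\cap\fK_x$. If $\beta_{\chi,x}=0$, then $N=0$.
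\end{proof}

Each $\gamma\in\Gamma$ gives an isomorphism $\g^x_\chi\to\g^{\gamma x}_\chi$ preserving the forms, and $\Gamma_x$ acts trivially on $\g^x_\chi$.

\begin{defin}[The set $\cE(\chi)$ and the modules $V(\chi,\Psi)$]
For $\chi\in\cL$, let $\cE(\chi)$ be the set of $\Gamma$-equivariant maps $\Psi$ on $X_\rat$ such that $\Psi(x)\in\cR(\g^x_\chi,\omega^x_\chi)$ for all $x$, and $\Psi(x)$ is the trivial module for all but finitely many $x$. We call $\Psi$ \emph{traceless} if every $\Psi(x)$ is.

For $\Psi\in\cE(\chi)$, choose $I$ and $\sM$ as in \eqref{eq:CRT}, with $\sM$ meeting every orbit on which $\Psi$ is nontrivial. Then
\begin{equation}\label{eq:tensor}
  U_{\beta_\chi}(\fM/I\fM)\cong\textstyle\bigotimes_{x\in\sM}U_{\beta_{\chi,x}}(\fM/I_x\fM).
\end{equation}
By Proposition~\ref{prop:local} and Lemma~\ref{lem:assoc}(b), the product of the $\Phi^x_\chi(\Psi(x))$ is an irreducible $\beta_\chi$-module. Hence
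\[
  V(\chi,\Psi)=\Big(\widehat{\textstyle\bigotimes}_{x\in\sM}\,\Phi^x_\chi(\Psi(x))\Big)[\chi]
\]
is an irreducible finite dimensional $\fM$-module. Its class does not depend on $I$ or $\sM$, because additional orbits contribute trivial factors.
\end{defin}

\begin{defin}[The group $\Lambda$]
Let $\Lambda$ be the group of equivariant finitely supported families $\lambda=(\lambda_x)_{x\in X_\rat}$, where $\lambda_x$ is a character of $\g^x_\zz$. Put $\tilde\lambda=\sum_x\lambda_x\circ\ev_x\in\cL$, summing over one point from each orbit. Then $\beta_{\tilde\lambda,x}=\beta_{\lambda_x\circ\ev_x}$, and $\fK_x$ lies in the radical of this form. So $\g^x_{\chi+\tilde\lambda}=\g^x_\chi$ and $\omega^x_{\chi+\tilde\lambda}=\omega^x_\chi+\beta_{\lambda_x}$. Therefore $\Lambda$ acts on the pairs $(\chi,\Psi)$ by
\[
  \lambda\cdot(\chi,\Psi)=\big(\chi+\tilde\lambda,\ x\mapsto\Psi(x)[-\lambda_x]\big).
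\]
\end{defin}

\begin{theo}\label{thm:main}
Let a finite group $\Gamma$ act on a finite dimensional Lie superalgebra $\g$ and on a supercommutative algebra $A$, and let $\fM=(\g\otimes A)^\Gamma$.
\begin{enumerate}
\item The map
\[
  \{(\chi,\Psi)\mid\chi\in\cL,\ \Psi\in\cE(\chi)\text{ traceless}\}\to\cR(\fM),\qquad(\chi,\Psi)\mapsto V(\chi,\Psi),
\]
is a bijection. The character corresponding to a module $V$ is $\chi=\tau_V$.
\item For arbitrary pairs, $V(\chi,\Psi)\cong V(\chi',\Psi')$ if and only if $(\chi,\Psi)$ and $(\chi',\Psi')$ lie in the same $\Lambda$-orbit.
\item For $V=V(\chi,\Psi)$ and $h\in\fM_\zz$, we have
\[
  \ch_V(h)=e^{t\chi(h)}\prod_{x\in\sM}\ch_{\Psi(x)}(h(x))\,D_{Q^x_\chi}(h).
\]
In particular, if $d=\sum_{x\in\sM}\big(\dim Q^x_\chi-\epsilon(\Psi(x))\big)$, then $\epsilon(V)\equiv d\pmod2$ and
\[
  \dim V=2^{\lceil d/2\rceil}\prod_{x\in\sM}\dim\Psi(x).
\]
\end{enumerate}
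\end{theo}

\begin{proof}
The first formula in (c) follows from Theorem~\ref{thm:reduction}(a) and the multiplicativity of $\ch$. Its constant term reads $\dim V=\sqrt2^{\,d+\epsilon(V)}\prod_x\dim\Psi(x)$, which gives the rest of (c).

If $\Psi$ is traceless, the coefficient of $t$ in (c) shows that $\tau_{V(\chi,\Psi)}=\chi$. So the module determines $\chi$. It then determines each $\Phi^x_\chi(\Psi(x))$, by \eqref{eq:tensor} and Lemma~\ref{lem:assoc}(b), and hence it determines $\Psi$. This proves injectivity in (a).

For surjectivity, let $V\in\cR(\fM)$ and $\chi=\tau_V$. Take $I$ as in Lemma~\ref{lem:support} and decompose it as in \eqref{eq:CRT}. By \eqref{eq:tensor} and Lemma~\ref{lem:assoc}(b), we have $V[-\chi]\cong\widehat\bigotimes_{x\in\sM}V_x$, where $V_x$ is an irreducible $\beta_{\chi,x}$-module for $\fM/I_x\fM$. As a module for this summand, the traceless module $V[-\chi]$ is a sum of copies of $V_x$. So $V_x$ is traceless. By Lemmas~\ref{lem:points}(c) and~\ref{lem:engel}(b), every even element of $\fK_x$ then acts nilpotently on $V_x$. By Proposition~\ref{prop:local}, $V_x=\Phi^x_\chi(\Psi(x))$ for some traceless $\Psi(x)$. Extend $\Psi$ equivariantly, and by the trivial module outside $\Gamma\sM$. Then $V\cong V(\chi,\Psi)$.

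By Theorem~\ref{thm:reduction}(b), the class of $V(\chi,\Psi)$ is constant on $\Lambda$-orbits. Each orbit contains a traceless pair, obtained by taking $\lambda_x=\tau_{\Psi(x)}$. So (b) follows from (a).
\end{proof}

\section{Quasireductive targets}\label{sec:qr}

A finite dimensional Lie superalgebra $\fa$ is \emph{quasireductive} if $\fa_\zz$ is reductive and acts semisimply on $\fa_\oo$. This class contains all classical simple Lie superalgebras. For such targets we reduce the local sets in Theorem~\ref{thm:main} to modules for simple Lie superalgebras.

We begin with highest weights (compare \cite{Ser11}). Let $\fa$ be quasireductive, $\omega\in\cB(\fa)$, and $\ft$ a subspace of a Cartan subalgebra of $\fa_\zz$. Choose a $\Q$-linear map $\ell\colon\ft^*\to\Q$ that is nonzero on the nonzero weights of $\fa$. The sign of $\ell$ gives a decomposition $\fa=\fa^-\oplus\fa^\ft\oplus\fa^+$, where $\fa^\ft$ is the centralizer of $\ft$. Since $\omega$ is $\ft$-invariant, we have $\omega(\fa^+,\fa^\ft\oplus\fa^+)=0$. So any $W\in\cR(\fa^\ft,\omega)$ extends by $\fa^+W=0$, and we can induce it to an $\omega$-module $\bar V(W)$ for $\fa$.

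\begin{lem}\label{lem:hw}
The module $\bar V(W)$ has a unique irreducible quotient. Every $V\in\cR(\fa,\omega)$ is this quotient for a unique $W$, namely the weight space of $V$ on which $\ell$ is largest. We call its weight the highest $\ft$-weight of $V$.

If $\ft$ is a Cartan subalgebra, then $V$ is determined by its highest weight. In this case $\mu$ is the highest weight of some $V$ if and only if some finite dimensional $\omega$-module has a nonzero vector of weight $\mu$ killed by $\fa^+$.
\end{lem}

\begin{proof}
The algebra $\ft$ acts on $W$ by a single weight $\mu$. By the PBW Theorem, the $\mu$-weight space of $\bar V(W)$ is $W$, and $\ell$ is strictly smaller on all other weights. The proper submodules are those with zero $\mu$-weight space, so their sum is proper. Given $V$, choose a weight maximizing $\ell$ and an irreducible $\fa^\ft$-submodule $W$ of its weight space. Then $V$ is a quotient of $\bar V(W)$.

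If $\ft$ is a Cartan subalgebra, then $\fa^\ft_\zz=\ft$. The $\omega$-modules for $\fa^\ft$ of weight $\mu$ are the modules for the Clifford superalgebra of $\fa^\ft_\oo$ with the form $\omega+\beta_\mu$. So $\mu$ determines $W$, by Lemma~\ref{lem:assoc}(c). Finally, if a finite dimensional module has nonzero vectors of weight $\mu$ killed by $\fa^+$, then these form an $\fa^\ft$-module. It contains $W$, so $\bar V(W)$ has a nonzero finite dimensional quotient.
\end{proof}

The next lemma belongs to the structure theory of \cite{Eld96,Ser11}. We include a direct proof.

\begin{lem}\label{lem:structure}
Let $\fd$ be a finite dimensional Lie superalgebra such that $\fk=\fd_\zz$ is semisimple and has no nonzero invariants in $\fd_\oo$. Let $E=\{u\in\fd_\oo\mid[u,\fd_\oo]=0\}$. Then
\[
  \fd=\fk'\ltimes(\Sigma\oplus E),
\]
where $\Sigma$ is a direct sum of simple ideals of $\fd$ with nonzero odd part, and $\fk'$ is the ideal of $\fk$ complementary to $\Sigma_\zz$. Moreover, $\Sigma_\zz=[\fd_\oo,\fd_\oo]$ and $\Sigma_\oo=[\Sigma_\zz,\fd_\oo]$.
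\end{lem}

\begin{proof}
Let $M$ be a $\fk$-stable complement to $E$ in $\fd_\oo$. By the Jacobi identity, $[M,M]\oplus M$ commutes with $E$. So we may replace $\fd$ by $\fk\oplus M$ and assume that $E=0$.

\smallskip
\emph{Claim:} If $S$ is an ideal of $\fd$ and $M'$ is a $\fk$-stable complement to $S_\oo$ in $\fd_\oo$, then $[S,M']=0$.

\smallskip
\emph{Proof of claim:} Write $\fk=S_\zz\oplus\fk''$ as a sum of ideals. We have $[S_\zz,M']\subseteq S_\oo\cap M'=0$. So for $u\in M'$, the map $\ad u\colon S_\oo\to S_\zz$ is a map of $S_\zz$-modules. It suffices to show that it vanishes on the isotypic component $\fs\otimes Y$ of $S_\oo$, for each simple ideal $\fs$ of $S_\zz$. Here $Y=\Hom_{S_\zz}(\fs,S_\oo)$ is a $\fk''$-module. By Schur's Lemma, $[u,a\otimes y]=\phi(u,y)a$ for a $\fk''$-invariant pairing $\phi\colon M'\times Y\to\kk$. Since $[u,S_\zz]=0$, we get
\[
  0=[u,[a\otimes y,b\otimes y']]=[a,b]\otimes\big(\phi(u,y)y'-\phi(u,y')y\big).
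\]
If $\phi\ne0$, this forces $\dim Y=1$, so $\fk''$ acts trivially on $Y$. Then $\phi$ gives a nonzero $\fk$-invariant linear form on $M'$. This is impossible, because $M'$ is a semisimple module without invariants. The claim follows.

\smallskip
Now let $S$ be a minimal ideal of $\fd$, and $I$ a nonzero ideal of $S$. If $I_\zz=0$, then $I$ commutes with $S_\oo$ and with $M'$, so $I\subseteq E=0$. Hence $I_\zz\ne0$. The ideal of $S$ generated by $I_\zz$ is stable under $\fk''$, which centralizes $I_\zz$, and under $M'$. So it equals $S$. Thus $I=S$. As $S_\zz$ is nonzero and semisimple, $S$ is simple.

The sum $T$ of all minimal ideals is therefore a direct sum of simple ideals. Its centralizer is an ideal containing no minimal ideal, so it is zero. By the claim, $T_\oo=\fd_\oo$. Let $\Sigma$ be the sum of the minimal ideals with nonzero odd part. Each of these satisfies $[S_\oo,S_\oo]=S_\zz$ and $[S_\zz,S_\oo]=S_\oo$ by simplicity, and the lemma follows.
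\end{proof}

\begin{defin}[Core]\label{def:core}
Let $\fa$ be quasireductive, let $\fz$ be the center of $\fa_\zz$, and let $\fk=[\fa_\zz,\fa_\zz]$. Put
\[
  \fb=\fa^\fz/\fz,\qquad\fd=\fk\oplus[\fk,\fb_\oo]\subseteq\fb,
\]
and apply Lemma~\ref{lem:structure} to $\fd$. The \emph{core} of $\fa$ is the direct sum of Lie superalgebras $\fa^\flat=\fk'\oplus\Sigma$. It is a direct sum of simple Lie algebras and classical simple Lie superalgebras, and its even part is $\fk$. Its odd part is a subspace of $\fa_\oo$, so each $\omega\in\cB(\fa)$ restricts to an element of $\cB(\fa^\flat)$.
\end{defin}

Fix $\ell$ for $\ft=\fz$. Let $\cR_0(\fa,\omega)\subseteq\cR(\fa,\omega)$ consist of the modules with highest $\fz$-weight zero.

\begin{prop}\label{prop:core}
There is a bijection $\cR_0(\fa,\omega)\cong\cR(\fa^\flat,\omega)$. If $\omega=0$, it matches the trivial modules.
\end{prop}

\begin{proof}
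Apply Lemma~\ref{lem:hw} with $\ft=\fz$. Since $\fa^-$ is purely odd, every $\bar V(W)$ is finite dimensional. So $\cR(\fa,\omega)\cong\cR(\fa^\fz,\omega)$, and this restricts to $\cR_0(\fa,\omega)\cong\cR(\fb,\omega)$.

Next apply Lemma~\ref{lem:hw} to $\fb$ and $\fd$, with a Cartan subalgebra of $\fk$ and the same linear map to $\Q$. We have $\fb^+=\fd^+$. Restriction and induction between $\fb$ and $\fd$ preserve finite dimensionality, because $\fb/\fd$ is odd. They also preserve the existence of a nonzero vector of given weight killed by $\fb^+$. So the same highest weights occur for both algebras, and $\cR(\fb,\omega)\cong\cR(\fd,\omega)$.

Write $\fd=\fk'\ltimes\fn$ with $\fn=\Sigma\oplus E$. Let $W\in\cR(\fn,\omega)$, and let $\mathsf J$ be its annihilator in $U_\omega(\fn)$. For nilpotent $e\in\fk'$ and $s\in\kk$, the automorphism $\exp(s\ad e)$ of $\fn$ preserves $\omega$ and fixes $\fn_\zz$ pointwise. Twisting $W$ by it does not change the weights, and so does not change the class of $W$, by Lemma~\ref{lem:hw}. Thus $\mathsf J$ is stable under these automorphisms, and hence under $\ad e$. Nilpotent elements span $\fk'$, so $\fk'$ acts by even derivations on $B=U_\omega(\fn)/\mathsf J$.

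By Lemma~\ref{lem:assoc}(a), each $e\in\fk'$ acts on $B$ as $\ad\sigma(e)$ for a unique $\sigma(e)\in B_\zz$ of trace zero on $W$. By uniqueness, $\sigma$ is a Lie algebra homomorphism. The elements $e-\sigma(e)$ commute with $B$, and we obtain
\[
  U_\omega(\fd)/\mathsf J\,U_\omega(\fd)\cong B\otimes U(\fk').
\]
Any $V\in\cR(\fd,\omega)$ contains some such $W$. The vectors of $V$ killed by $\mathsf J$ form a submodule, so $\mathsf JV=0$. In particular, $W$ is determined by $V$. Lemma~\ref{lem:assoc}(b) now gives $\cR(\fd,\omega)\cong\cR(\fn,\omega)\times\cR(\fk')$.

Finally, $\omega(\Sigma,E)=0$, because $\Sigma_\oo=[\Sigma_\zz,\Sigma_\oo]$ and $[\Sigma_\zz,E]=0$. So $U_\omega(\fn)=U_\omega(\Sigma)\otimes\Cl(E)$, and $\cR(\fn,\omega)\cong\cR(\Sigma,\omega)$ by Lemma~\ref{lem:assoc}(b),(c). If $\omega=0$, each step matches the trivial modules.
\end{proof}

Suppose now that $\g$ is quasireductive. The fixed points of a finite group of automorphisms of a semisimple Lie algebra form a subalgebra that is reductive in it \cite[Ch.~VII, \S1.5]{Bou}. Such a subalgebra acts semisimply on all finite dimensional modules for the ambient algebra \cite[Ch.~I, \S6.6]{Bou}. Hence $\g^x$ is quasireductive. So is $\g^x_\chi$, which has the same even part.

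\begin{defin}[The set $\cE^\flat(\chi)$]
Let $\cE^\flat(\chi)$ be the set of $\Gamma$-equivariant maps $\Psi$ on $X_\rat$ such that $\Psi(x)\in\cR((\g^x_\chi)^\flat,\omega^x_\chi)$ for all $x$, and $\Psi(x)$ is trivial for all but finitely many $x$.
\end{defin}

\begin{theo}\label{thm:qr}
Suppose that $\g$ is quasireductive, and let $A$ and the finite group $\Gamma$ be arbitrary. Then there is a bijection
\[
  \{(\chi,\Psi)\mid\chi\in\cL,\ \Psi\in\cE^\flat(\chi)\}\to\cR(\fM).
\]
\end{theo}

\begin{proof}
Let $\fz^x$ be the center of $\g^x_\zz$. Choose maps $\ell_x\colon(\fz^x)^*\to\Q$ that are nonzero on the nonzero weights of $\g^x$, making the choice at one point of each orbit and transporting it by $\Gamma$. The characters of $\g^x_\zz$ are identified with $(\fz^x)^*$, and twisting by $\lambda_x$ adds $\lambda_x$ to the highest $\fz^x$-weight. So each $\Lambda$-orbit contains exactly one pair $(\chi,\Psi)$ with $\Psi(x)\in\cR_0(\g^x_\chi,\omega^x_\chi)$ for all $x$. By Theorem~\ref{thm:main}, these pairs parameterize $\cR(\fM)$. Now apply Proposition~\ref{prop:core} at one point of each orbit. This preserves finiteness of support, since $\omega^x_\chi=0$ for almost all $x$.
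\end{proof}

\begin{rem}
The simple summands of a core are orthogonal for any invariant form. So by Lemma~\ref{lem:assoc}(b), a value $\Psi(x)$ in Theorem~\ref{thm:qr} amounts to one irreducible $\omega$-module for each simple summand. In the notation of \cite{Kac77}, a summand $S$ is a simple Lie algebra, is basic of type II, or is one of $A(n,n)$, $P(n)$, $Q(n)$. Inspection of the $S_\zz$-module $S_\oo$ shows that $\cB(S)=0$ except for $A(n,n)$, $Q(n)$ and $P(3)$. Ordinary modules for simple Lie superalgebras are classified in \cite{Kac77}. For the central extensions that occur, see \cite{Sav14} for $\fsl(n|n)$, \cite{MM14} for $A(1,1)$, \cite{Pen86} for the queer type, and \cite{Ser18} for $P(3)$.
\end{rem}

\begin{rem}
Suppose that $\g$ is classical simple, $A$ is even and finitely generated, and $\Gamma$ acts freely on $X_\rat$. Then $\g^x=\g$, and $A$ is a Galois extension of $R$, so $A\otimes_R\fM_\zz\cong\g_\zz\otimes A$. If $\g_\zz$ is semisimple, then $\fM_\zz$ is perfect by faithful flatness. In this case $\cL=0$ and every core is $\g$. Otherwise the center of $\g_\zz$ has no zero weight on $\g_\oo$, and every core is $[\g_\zz,\g_\zz]$. Theorem~\ref{thm:qr} then takes the two forms of \cite[Thm.~8.10]{Sav14}, now also for nonabelian $\Gamma$.
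\end{rem}

\section{Evaluation modules}\label{sec:eval}

We end by comparing Theorem~\ref{thm:main} with the classification for Lie algebras. Here $\g$ is again arbitrary. An \emph{irreducible evaluation module} is a module $V(0,\Psi)$ with $\Psi\in\cE(0)$. In other words, it is the product $\widehat\bigotimes$ of the pullbacks of irreducible $\g^x$-modules, over finitely many points in distinct orbits.

\begin{theo}\label{thm:eval}
The module $V(\chi,\Psi)$ is the tensor product of a one-dimensional module and an irreducible evaluation module if and only if $\chi$ agrees on $[\fM_\oo,\fM_\oo]$ with $\tilde\lambda$ for some $\lambda\in\Lambda$.
\end{theo}

\begin{proof}
The one-dimensional $\fM$-modules are the characters $\theta$ with $\beta_\theta=0$. For these, $\cE(\theta)=\cE(0)$ and $V(\theta,\Psi')=\theta\otimes V(0,\Psi')$, by Proposition~\ref{prop:local}. By Theorem~\ref{thm:main}(b), $V(\chi,\Psi)$ has this form if and only if $\beta_{\chi-\tilde\lambda}=0$ for some $\lambda\in\Lambda$.
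\end{proof}

\begin{cor}
If $[\fM_\oo,\fM_\oo]\subseteq[\fM_\zz,\fM_\zz]$, then every irreducible finite dimensional $\fM$-module is the tensor product of a one-dimensional module and an evaluation module.
\end{cor}

\begin{proof}
Every character of $\fM_\zz$ vanishes on $[\fM_\oo,\fM_\oo]$, so we can take $\lambda=0$.
\end{proof}

For $\fM_\oo=0$, this is the description given in \cite[Thm.~5.5]{NSS12}.

\begin{example}[Twisted current and Onsager superalgebras]
Let $\fk=\g_\zz$ be semisimple and let $\Gamma$ have order two. Take $A=\kk[z]$ with $z\mapsto-z$, or $A=\kk[z^{\pm1}]$ with $z\mapsto z^{-1}$. Write $\fk_\pm$ and $A_\pm$ for the eigenspaces. Since $\fk$ is perfect, $\fk_-=[\fk_+,\fk_-]$ and $\fk_+=[\fk_+,\fk_+]+[\fk_-,\fk_-]$. Hence
\[
  \fM_\zz/[\fM_\zz,\fM_\zz]\cong(\fk_+/[\fk_+,\fk_+])\otimes(A_+/A_-^2).
\]
In both cases, $A_+/A_-^2$ is the algebra of functions on the set of fixed points, which is $\{0\}$ or $\{\pm1\}$. So $\lambda\mapsto\tilde\lambda$ is a bijection $\Lambda\to\cL$. By Theorem~\ref{thm:main}, every irreducible finite dimensional $\fM$-module is an evaluation module, and $\cR(\fM)\cong\cE(0)$.
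\end{example}

\begin{example}[Spinor modules at an isolated fixed point]\label{eg:spin}
Let $\dim U=2$, and let $\g=\mathfrak{osp}(m|2)$ with $m=1$ or $m\ge3$. Thus $\g_\zz=\fso_m\oplus\fsl(U)$ is semisimple and $\g_\oo=\kk^m\otimes U$. Let $\Gamma\subseteq\mathrm{SL}(U)$ be a finite nonabelian subgroup, acting on $\g$ and on $X=U$. It acts irreducibly on $U$, contains $-1$, and acts freely away from the origin $o$. Grade $\fM$ by polynomial degree. The first three components are
\[
  \fM^0=\fso_m,\qquad\fM^1=\kk^m\otimes\id_U,\qquad\fM^2=\Hom_\Gamma(S^2U,\fsl(U)).
\]
Here $\fM^1$ is odd, $\fM^2$ is even, and $[\fM^0,\fM^2]=0$. So any linear form $\chi$ on $\fM^2$, extended by zero in the other degrees, is a character of $\fM_\zz$. We have
\[
  [v\otimes\id_U,w\otimes\id_U]=(v,w)\,q,
\]
where $q\in\fM^2$ is a nonzero multiple of the standard isomorphism $S^2U\cong\fsl(U)$. Choose $\chi$ with $\chi(q)=1$. Then $\beta_\chi=\beta_{\chi,o}$ has rank $m$, and $\g^o_\chi=\fso_m$ and $Q^o_\chi\cong\kk^m$.

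For trivial $\Psi$, the module $V(\chi,\Psi)$ is the irreducible $\Cl(\kk^m)$-module, of dimension $2^{\lceil m/2\rceil}$. On it, $\fM^0$ acts by the spin representation, $\fM^1$ by Clifford multiplication, $\fM^2$ by $\chi$, and all higher degrees by zero. Every $\g^x_\zz$ is semisimple, so $\Lambda=0$. By Theorem~\ref{thm:eval}, this module is not the tensor product of a one-dimensional module and an evaluation module.

Thus the conclusion of \cite[Thm.~8.10]{Sav14} for semisimple $\g_\zz$ fails without freeness, even if one allows the algebras $\g^x$ and one-dimensional factors as in \cite{NSS12}. For odd $m$, the module also has an odd automorphism. By \cite{Sav14}, this never happens for basic classical targets and free actions of abelian groups.
\end{example}

\end{document}
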